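\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[title]{appendix}
\usepackage[a4paper, margin=1.2in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\bx}{{\bf x}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bq}{{\bf q}}
\DeclareMathOperator{\Div}{div}

\title{Thick Arnold tongues: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A particle with small inertia, carried by a cellular flow and pulled by a weak constant force, drifts to infinity. Levi and Okunev proved that the slope of the drift is a Cantor-like function of the slope of the force, locally constant outside a set of zero Hausdorff dimension. We give a short proof of their theorem. Counting intersections with straight lines bounds the length of a trajectory between two returns to a transversal. With this bound, a single pointwise estimate of the divergence shows both that the return map contracts and that it increases with the forcing slope. The pigeonhole principle then produces the plateaus.
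\end{abstract}

\section{Introduction and Results}

\subsection{Background}
A small heavy particle, subject to viscous drag in a cellular flow and to a constant force, is modeled by
\begin{equation}\label{e:particle}
 \eps\ddot\bx+\dot\bx=\bv(\bx),\qquad \bx=(x,y)\in\R^2,
\end{equation}
where
\begin{equation}\label{e:v}
 \bv=(H_y,-H_x),\qquad H=\cos x\cos y-ax+by .
\end{equation}
The parameter $\eps>0$ measures inertia, and the vector $(b,a)$ represents the force. The case $\eps=0$ goes back to Stommel~\cite{St}. Maxey and Corrsin~\cite{MC} studied $\eps>0$ numerically, and Rubin, Jones and Maxey~\cite{RJM} gave a rigorous treatment for a force parallel to the sides of the cells.

When $\eps=0$, conservation of $H$ makes every unbounded trajectory follow a line of slope $a/b$. Levi and Okunev~\cite{LO} found that arbitrarily small inertia locks the drift into a rational direction for almost every direction of the force.

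\subsection{Subject of this paper}
Our aim is a simpler proof of the main theorem of~\cite{LO}. We keep the framework of that paper: the reduction to a flow on a torus (used earlier in~\cite{RJM}), the choice of transversal, and the passage from the drift slope to a rotation number. Four steps are done differently.

\begin{itemize}
\item \emph{Length.} Inside a cell, the trajectories that matter meet each diagonal line at most five times. This bounds their length by an absolute constant, however close they come to a saddle (Lemma~\ref{l:length}).

\item \emph{Monotonicity in the parameter.} In~\cite[Appendix~E.5]{LO} this takes seven lemmas on tubes of trajectories, separate cases near the saddles, and an estimate of the separatrix splitting. Here it is a scalar differential inequality. It rests on the bound~\eqref{e:key}, which also gives the contraction.

\item \emph{Circle maps.} We do not invert the return map or follow the orbits of flat spots. The pigeonhole principle gives an almost periodic point, and an exponentially small change of the parameter gives a rational rotation number (Lemma~\ref{l:closing}).

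\item \emph{Absence of cycles.} We use the reflection of~\cite[Lemma~E.1]{LO}, but need nothing about the shape of closed streamlines. It is enough that folding the corners of a cell inwards moves $H$ in one direction (Lemma~\ref{l:cycles}).
\end{itemize}

Three more ideas come from~\cite{LO}. Contraction is due to negative divergence acting for a time at least $|\ln b|$. The motion of the discontinuities can be read off at $\eps=0$. Dimension and steepness both follow from a bound on the gaps between plateaus with small denominators.

No statement of~\cite{LO} is assumed. We rely on Fenichel's theorem and on textbook facts, chiefly the stable manifold theorem and Poincar\'e--Bendixson theory~\cite[\S7.3]{Te}.

\subsection{Main results}
We fix $b$ and $\eps$ and use $\alpha=a/b$ as the parameter. For $0<\delta<\gamma$ and $b\in[\delta,\gamma]$, put
\[
 I=\big[\delta/b,\ \min(\gamma/b,\,1.5)\big],\qquad J=\big[\delta/(2b),\ 2\big].
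\]
The interval $I$ is the range considered in~\cite{LO}. It lies in the interior of $J$.

\begin{theorem}[Levi and Okunev]\label{t:main}
There is $\gamma>0$ such that for every $\delta\in(0,\gamma)$ there is $\eps_0>0$ with the following property. Let $b\in[\delta,\gamma]$, $\eps\in(0,\eps_0)$ and $a=\alpha b$.
\begin{enumerate}
\item For each $\alpha\in J$ there is a number $m(\alpha)$, the drift slope, such that the forward trajectory $\bx(t)$ of~\eqref{e:particle} is unbounded and stays at a bounded distance from a ray of slope $m(\alpha)$, for all initial data in $\R^4$ outside a countable union of hypersurfaces.

\item The function $m$ is continuous and non-decreasing on $J$. For each rational $r\in m(I)$, the plateau $m^{-1}(r)$ is a nondegenerate closed interval. The set $C\subset I$ where $m|_I$ is not locally constant is nonempty, perfect and nowhere dense. It is the closure of $\{\alpha\in I: m(\alpha)\notin\mathbb Q\}$, and differs from this set only by endpoints of plateaus.

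\item The set $C$ has zero Hausdorff dimension. In particular, $m(\alpha)$ is rational for almost every $\alpha\in I$.

\item Let $\alpha_0\in I$ be the right endpoint of a plateau, and let $\Delta m=m(\alpha_0+\Delta\alpha)-m(\alpha_0)$. There is $c>0$ such that $\Delta\alpha<e^{-c/\Delta m}$ for all small $\Delta\alpha>0$. The symmetric statement holds at left endpoints.
\end{enumerate}
\end{theorem}

\begin{remark}
Item~2 corrects the wording of~\cite{LO} at two points where it cannot be read literally. There $C$ is said to equal $\{m\notin\mathbb Q\}$, but an endpoint of a plateau inside $I$ belongs to $C$ and has a rational slope. Also, a plateau can touch $I$ at an endpoint of $I$ only (Remark~\ref{r:endpoint}). This is why plateaus are taken in $J$.
\end{remark}

\subsection{Monotone families of piecewise contractions}
The return maps of our flow will lift to a family of the following kind.

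\begin{definition}\label{d:family}
Maps $P_\alpha:\R\to\R$, with $\alpha$ in a compact interval $J$, form a \emph{monotone family of piecewise contractions} if:
\begin{enumerate}
\item Each $P_\alpha$ is strictly increasing, and $P_\alpha(z+1)=P_\alpha(z)+1$.
\item There are continuous, strictly decreasing functions $\beta_1,\dots,\beta_k:J\to\R$, $k\ge1$, such that $P_\alpha(z)$ is $C^1$ in $(\alpha,z)$ outside the \emph{singular set}
\[
 \Sigma=\{(\alpha,z): z\equiv\beta_j(\alpha) \bmod 1\text{ for some }j\}.
\]
\item There is $\lambda\in(0,1)$ such that $\partial_zP\le\lambda$ outside $\Sigma$.
\item There is $\nu>0$ such that $\partial_\alpha P\ge\nu$ outside $\Sigma$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{t:circle}
Consider such a family, and a nondegenerate closed interval $I$ in the interior of $J$. There is a rotation number $\rho(\alpha)$ such that
\begin{equation}\label{e:deviation}
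 |P_\alpha^n(z)-z-n\rho(\alpha)|\le1\qquad\text{for all }z\in\R,\ n\ge1 .
\end{equation}
If $\rho$ is not constant on $I$, then items 2--4 of Theorem~\ref{t:main} hold with $\rho$ in place of $m$.
\end{theorem}

The inverses of such maps have flat spots. In that language, results of this type are due to Boyd~\cite{Bo}, \'Swi\k{a}tek~\cite{Sw} and Veerman~\cite{Ve} for one flat spot, and to Levi and Okunev~\cite{LO} for several. Rotation numbers of discontinuous increasing maps were studied by Rhodes and Thompson~\cite{RT} and by Brette~\cite{Br}. Exceptional parameter sets of dimension zero were found for contracted rotations by Laurent and Nogueira~\cite{LN} (see also Janson and \"Oberg~\cite{JO}), and for piecewise contractions with translated discontinuities by Gaiv\~ao~\cite{Ga}. Cutting the line at the preimages of the discontinuities, as we do in Section~\ref{s:circle}, is a standard device in that literature.

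\section{The Hamiltonian flow}\label{s:ham}
In this section $0<a\le2b$ and $a+b<1$. We write
\[
 \bv=\bu+(b,a),\qquad \bu=(-\cos x\sin y,\ \sin x\cos y),\qquad h=\cos x\cos y,\qquad g=\sin x\sin y .
\]
The \emph{grid lines} $x\in\frac\pi2+\pi\mathbb Z$ and $y\in\frac\pi2+\pi\mathbb Z$ cut the plane into open squares, the \emph{cells}. On vertical grid lines $v_1=b$, and on horizontal ones $v_2=a$. So a trajectory never returns to a cell that it has left. Let $T_n$ be the line $x=\pi n-\frac\pi2$, and let $\Pi$ be the closed strip between $T_0$ and $T_1$.

In the diagonal coordinates $X=x+y$, $Y=x-y$ the flow of $\bv$ is
\begin{equation}\label{e:XY}
 \dot X=a+b+\sin Y,\qquad \dot Y=b-a-\sin X,
\end{equation}
which is $2\pi$-periodic in $X$ and in $Y$. Since $h^2+g^2+|\bu|^2=1$, we have
\begin{equation}\label{e:psi}
 D\bv=\begin{pmatrix} g&-h\\ h&-g\end{pmatrix},\qquad
 \psi:=\det D\bv=\cos X\cos Y=2h^2+|\bu|^2-1 .
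\end{equation}
Put $\theta=\arcsin(b-a)$ and $\varphi=\arcsin(a+b)$, so that $|\theta|<\varphi$. The equilibria are given by $X\in\{\theta,\pi-\theta\}$, $Y\in\{-\varphi,\varphi-\pi\}$ modulo $2\pi$. Thus each cell contains exactly one center ($\psi>0$) and one saddle ($\psi<0$). The saddles in $\Pi$ are the points with $(x,y)$-coordinates
\[
 S_1=\tfrac12(\theta+\varphi-\pi,\ \pi+\theta-\varphi),\qquad
 S_2=\tfrac12(\pi-\theta-\varphi,\ \pi-\theta+\varphi)
\]
and their translates by multiples of $(0,2\pi)$.

\begin{lemma}\label{l:ham}
Each saddle $S\in\Pi$ of $\bv$ has a stable separatrix that meets $T_0$. The ordinate $y_S$ of the intersection satisfies $\partial_ay_S<0$.
\end{lemma}

\begin{proof}
Since $S$ is a critical point of $H$, we have $\frac{d}{da}H(S)=-x(S)$. At $a=0$ both $S_1$ and $S_2$ lie on the line $y=\frac\pi2$, where $H$ is then constant. Hence
\[
 H(S_1)-H(S_2)=\int_0^a(\pi-\theta-\varphi)\,da\in(0,\pi a)\subset(0,2\pi b).
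\]
Translation by $(0,2\pi)$ adds $2\pi b$ to $H$. So different saddles in $\Pi$ lie on different levels of $H$.

The set $\{H=H(S)\}\cap\Pi$ is compact, and it is a smooth curve apart from $S$ and possibly isolated centers. Therefore a stable separatrix of $S$, followed backwards, either reaches $T_0$ or returns to $S$. If both returned, the two loops would lie in the cell of $S$ and bound two disjoint regions. Each region would contain a local extremum of $H$, whereas the cell has only one center.

Finally, $by_S+\frac\pi2a=H(S)$ gives $b\,\partial_ay_S=-x(S)-\frac\pi2<0$.
\end{proof}

\section{From the particle to a circle map}\label{s:reduction}
From now on $\gamma$ is a small absolute constant; $\gamma=e^{-404}$ will do. The pair $(a,b)$ ranges over the compact set
\[
 \mathcal K=\{\delta\le b\le\gamma,\ \ \delta/2\le a\le2b\},
\]
and $\eps>0$ is small in terms of $\delta$. The constants in $O(\cdot)$ depend only on $\delta$, except in Section~\ref{s:circle}.

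\subsection{Reduction to a torus flow}

\begin{proposition}\label{p:fenichel}
There is a vector field $\bw(\bx;a,b,\eps)$ with the periods of $\bv$, of class $C^4$ in all its arguments up to $\eps=0$ and equal to $\bv$ there, with the following property. For small $\eps>0$ the graph $\dot\bx=\bw(\bx)$ is invariant under~\eqref{e:particle}, and every solution is asymptotic in $\R^4$, as $t\to+\infty$, to a solution on this graph.
\end{proposition}

\begin{proof}
In the time $t/\eps$ the system reads $\bx'=\eps\bp$, $\bp'=\bv(\bx)-\bp$, with $\bx$ on a torus. For $\eps=0$ the graph $\bp=\bv(\bx)$ is a compact manifold of equilibria, with both normal eigenvalues equal to $-1$. Fenichel's theorem (\cite[Theorem~9.1]{Fe}, \cite[Theorems~1--3]{Jo}) states that such a manifold persists as an invariant graph, with any prescribed finite smoothness in the point and the parameters. It also states that every orbit in a neighborhood independent of $\eps$ converges exponentially to an orbit on the graph. Every solution enters this neighborhood, because $\frac d{dt}(\bp-\bv)=-\eps^{-1}(\bp-\bv)-D\bv\,\bp$ implies $\limsup_{t\to\infty}|\bp-\bv|=O(\eps)$.
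\end{proof}

Invariance of the graph means that $\bw+\eps D\bw\,\bw=\bv$. Hence $\bw$ has exactly the same zeros as $\bv$, and $\bw=\bv-\eps D\bv\,\bv+O(\eps^2)$ together with first derivatives in $\bx$ and $a$. As $\Div(D\bv\,\bv)=\operatorname{tr}\big((D\bv)^2\big)=-2\psi$ and $\nabla H\cdot\bv=0$, we obtain
\begin{equation}\label{e:w}
 \Div\bw=2\eps\psi+O(\eps^2),\qquad
 \nabla H\cdot\bw=O(\eps|\bw|),\qquad
 \partial_a\bw=(0,1)+O(\eps).
\end{equation}
The saddles remain saddles, and by the first formula the centers become hyperbolic sources. By the second formula, $H$ changes by $O(\eps)$ per unit length of a trajectory of $\bw$. Since $v_1\ge b-|\cos x|$, and $h=0$ on $T_n$, we also have
\begin{equation}\label{e:w1}
 w_1\ge b/3\ \text{ within distance $b/2$ of $T_n$},\qquad
 w_1=b(1-\eps g)+O(\eps^2)\ \text{ on }T_n .
\end{equation}
Likewise $w_2>0$ on horizontal grid lines. So grid lines are still crossed only rightwards and upwards.

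\subsection{Poincar\'e map}
A \emph{crossing} is an arc of a trajectory of $\bw$ from some $T_n$ to $T_{n+1}$. We use the coordinate $z=(y-x)/2\pi$ on every $T_n$, and let $P_\alpha$ send the initial point of a crossing to its final point. Both $z$ and $\bw$ are invariant under translation by $(\pi,\pi)$, so $P_\alpha$ does not depend on $n$.

\begin{proposition}\label{p:return}
For $(a,b)\in\mathcal K$ and small $\eps>0$ the following holds.
\begin{enumerate}
\item
\begin{enumerate}
\item A forward trajectory of $\bw$ either converges to an equilibrium or meets every line $T_n$ to the right of its initial point.
\item Every crossing has length at most $200$, and $|h|\le\pi(a+b)+O(\eps)$ along it.
\item Every saddle has a stable separatrix that lies entirely in its cell.
\end{enumerate}
\item For fixed $b$ and $\eps$, the maps $P_\alpha$, $\alpha\in J$, extend to a monotone family of piecewise contractions.
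\end{enumerate}
\end{proposition}

\noindent Part~1 is proved in Appendix~\ref{a:flow}, and part~2 is derived from it in Section~\ref{s:monotone}.

\subsection{Proof of Theorem~\ref{t:main}}
The system~\eqref{e:particle} has countably many equilibria in $\R^4$. At each of them two eigenvalues are those of $D\bw$, and the other two have real part $-1/\eps+O(1)$. So the equilibria are hyperbolic, with stable manifolds of dimension $3$ or $2$. These manifolds lie in a countable union of hypersurfaces.

By Propositions~\ref{p:fenichel} and~\ref{p:return}, any other solution is asymptotic to a trajectory of $\bw$ that, after an initial arc, is an infinite sequence of crossings. By~\eqref{e:deviation}, this trajectory meets $T_n$ at a point with $z=n\rho+O(1)$, that is, with $y=(1+2\rho)x+O(1)$; here the bound depends on the initial point. Crossings have bounded length, so item~1 holds with
\[
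 m=1+2\rho .
\]

Along a crossing $\Delta H=b\,\Delta y-\pi a$ is $O(\eps)$, whence $m(\alpha)=\alpha+O(\eps)$. The length of $I$ is at least $\min(1-\delta/\gamma,\frac12)$, so $\rho$ is not constant on $I$ when $\eps$ is small. Theorem~\ref{t:circle} now gives items 2--4 for $\rho$, and hence for $m$. \qed

\section{Circle maps with jumps}\label{s:circle}
Here we prove Theorem~\ref{t:circle}. Call $z$ \emph{regular} for $\alpha$ if its forward $P_\alpha$-orbit contains no singular point. Since $P_\alpha$ is injective, all but countably many $z$ are regular. If $z$ is regular, then each iterate of $P$ is $C^1$ in both variables near $(\alpha,z)$.

\begin{lemma}\label{l:push}
If $\alpha<\alpha'$, then $P^n_{\alpha'}(z)\ge P^n_\alpha(z)+\nu(\alpha'-\alpha)$ for all $z$ and all $n\ge1$.
\end{lemma}

\begin{proof}
The maps are increasing, so it suffices to take $n=1$. The inequality is clear if $[\alpha,\alpha']\times\{z\}$ misses $\Sigma$. Since $J\times\{z\}$ meets $\Sigma$ in a finite set, it remains to treat a short segment with one singular end.

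Suppose that $(\alpha,z)\in\Sigma$. The functions $\beta_j$ decrease, so $[\alpha,\alpha']\times\{z'\}$ misses $\Sigma$ for $z'$ slightly greater than $z$. Thus
\[
 P_{\alpha'}(z')-\nu(\alpha'-\alpha)\ge P_\alpha(z')\ge P_\alpha(z),
\]
and we let $z'\downarrow z$. If $(\alpha',z)\in\Sigma$, we argue in the same way with $z'\uparrow z$.
\end{proof}

The next lemma is standard (compare~\cite{RT,Br}).

\begin{lemma}\label{l:rho}
The rotation number exists, satisfies~\eqref{e:deviation}, and is continuous and non-decreasing. Each rational value that it takes in the interior of $J$ is taken on a nondegenerate closed interval.
\end{lemma}

\begin{proof}
If $P_\alpha^q(z)\ge z+p$ for some $z$ and integers $p$ and $q\ge1$, then iteration gives $\liminf P_\alpha^n/n\ge p/q$ along every orbit. In the same way, $P_\alpha^q(z)\le z+p$ gives $\limsup P_\alpha^n/n\le p/q$. Apply this to two consecutive integers enclosing $P_\alpha^q(z)-z$. We find that $\rho=\lim P_\alpha^n/n$ exists, that~\eqref{e:deviation} holds, and that
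\begin{equation}\label{e:test}
 P_\alpha^q(z)\ge z+p\ \Rightarrow\ \rho(\alpha)\ge p/q,\qquad
 P_\alpha^q(z)\le z+p\ \Rightarrow\ \rho(\alpha)\le p/q .
\end{equation}
Monotonicity follows from Lemma~\ref{l:push}. Applied at a point regular for $\alpha$, \eqref{e:deviation} gives $\limsup_{\alpha'\to\alpha}|\rho(\alpha')-\rho(\alpha)|\le2/n$ for every $n$. So $\rho$ is continuous.

Suppose that $\rho^{-1}(p/q)$ is a single interior point $\alpha$. By~\eqref{e:test}, the function $P_{\alpha'}^q(z)-z-p$ is everywhere positive for $\alpha'>\alpha$ and everywhere negative for $\alpha'<\alpha$. For $\alpha'=\alpha$ it must therefore vanish identically near a regular point. This contradicts $\partial_zP^q_\alpha\le\lambda^q<1$.
\end{proof}

The following closing lemma takes the place of~\cite[Lemma~4.2 and Corollary~4.3]{LO}.

\begin{lemma}\label{l:closing}
For $N\ge1$, every closed subinterval of $J$ of length $2\lambda^N/\nu$ contains a point where $\rho$ is a fraction with denominator at most $kN$.
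\end{lemma}

\begin{proof}
Let $P$ be the map at the midpoint of the subinterval. It is injective modulo $1$. So the points $z$ for which one of $z,P(z),\dots,P^{N-1}(z)$ is singular form at most $kN$ classes modulo $1$. They cut $\R$ into intervals of length at most $1$, of which there are at most $kN$ modulo $1$. On each of these intervals $P^N$ is $\lambda^N$-Lipschitz.

Among the first $kN+1$ points of a regular orbit, two lie in the same interval modulo $1$. Thus $z$ and $P^q(z)-p$ lie in one interval for some $z$ and some integers $p$ and $1\le q\le kN$. The point $\zeta=P^N(z)$ then satisfies
\[
 |P^q(\zeta)-p-\zeta|\le\lambda^N .
\]
By Lemma~\ref{l:push} and~\eqref{e:test}, we have $\rho\ge p/q$ at the right end of the subinterval and $\rho\le p/q$ at its left end. By continuity, $\rho=p/q$ somewhere on it.
\end{proof}

\noindent\textbf{The set $C$.} The set $C$ is closed, and it has no isolated points because $\rho$ is continuous. Where $\rho|_I$ is not locally constant, it takes irrational values arbitrarily nearby. Conversely, by Lemma~\ref{l:closing} it cannot equal an irrational constant on an interval. So $C$ is the closure of $\{\alpha\in I:\rho(\alpha)\notin\mathbb Q\}$. A point of $C$ where $\rho$ is rational is not interior to its plateau, and so is an endpoint of it.

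\medskip\noindent\textbf{Dimension.} The interval $\rho(J)$ contains $O(N^2)$ fractions with denominator at most $kN$. Removing their preimages from $J$ leaves $O(N^2)$ intervals, whose closures cover $C$. By Lemma~\ref{l:closing}, each has length at most $2\lambda^N/\nu$. Since $N^2\lambda^{Ns}\to0$ for every $s>0$, we get $\dim_HC=0$. In particular, the closed set $C$ is nowhere dense.

\medskip\noindent\textbf{Steepness.} Let $\alpha_0$ be the right endpoint of $\rho^{-1}(p/q)$, and let $N$ be the least integer with $2\lambda^N/\nu<\Delta\alpha$. On $(\alpha_0,\alpha_0+\Delta\alpha]$ the function $\rho$ takes a rational value greater than $p/q$ with denominator at most $kN$. Hence $\Delta\rho\ge1/(qkN)$. For small $\Delta\alpha$ the number $N$ is large, and
\[
 \Delta\alpha\le2\lambda^{N-1}/\nu<\lambda^{N/2}\le e^{-c/\Delta\rho},\qquad c=\frac{|\ln\lambda|}{2qk}.
\]
Left endpoints are treated symmetrically. This proves Theorem~\ref{t:circle}. \qed

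\begin{remark}\label{r:endpoint}
The following is not used in the proofs; it shows that a plateau in Theorem~\ref{t:main} can meet $I$ in one point. Fix $a=\delta$, a rational $r=1+2p/q\in(\delta/\gamma,1)$ and a small $\eps$. As in Lemma~\ref{l:rho}, the slope $m=\delta/b+O(\eps)$ is continuous in $b$. At a boundary point of $\{b:m>r\}$ we have $m=r$, and by~\eqref{e:test} and a passage to the limit, $P^q(z)\ge z+p$ for all regular $z$. For this $b$, Lemma~\ref{l:push} gives $m>r$ whenever $a>\delta$.
\end{remark}

\section{Proof of contraction and monotonicity}\label{s:monotone}
We now assume part~1 of Proposition~\ref{p:return} and check the four properties in Definition~\ref{d:family}.

\medskip\noindent\textbf{1, 2. Order and singularities.} Compact pieces of the stable manifold of a saddle depend in a $C^1$ way on parameters, and $T_0$ is transversal to the flow. So, by Lemma~\ref{l:ham} and the compactness of $\mathcal K$, for small $\eps$ a stable separatrix of $S_j$ meets $T_0$ at a point $z=\beta_j$ with $\partial_a\beta_j<0$, for $j=1,2$. By~1(c) the other stable separatrix does not meet $T_0$. Thus $\beta_j$ is a single-valued, strictly decreasing $C^1$ function of $\alpha\in J$.

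By~1(a), a trajectory that starts on $T_0$ and does not reach $T_1$ converges to a saddle in $\Pi$. Hence $P_\alpha(z)$ is defined exactly when $z\not\equiv\beta_1,\beta_2\bmod1$, and there it is $C^1$ in $(\alpha,z)$ by transversality. It is strictly increasing because different crossings are disjoint. It commutes with $z\mapsto z+1$ by periodicity. We extend it to the singular points by its right limits, which preserves these two properties.

\medskip\noindent\textbf{Divergence along a crossing.} Let $\bx(t)$, $0\le t\le\tau$, be a crossing from $(-\frac\pi2,y_0)$ to $(\frac\pi2,y_1)$, and put $d(t)=\Div\bw(\bx(t))$. By~\eqref{e:psi} and~\eqref{e:w},
\[
 d=\eps\big(4h^2+2|\bu|^2-2+O(\eps)\big).
\]
Here $h$ is small by~1(b), and $|\bu|^2\le|\bu|\le|\bw|+a+b+O(\eps)$. Together with the length bound in~1(b), this gives
\begin{equation}\label{e:key}
 d\le\eps\,(2|\bw|-1),\qquad \int_0^\tau|\bw|\,dt\le200 .
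\end{equation}

We use the classical variational formula behind the Melnikov integral. Let $\xi(t)$ be the derivative of $\bx(t)$ with respect to $y_0$ or to $a$, and let $W=\bw\wedge\xi=w_1\xi_2-w_2\xi_1$. The variational equation gives
\begin{align}
 \dot W&=d\,W, & W(0)&=w_1(\bx(0)) &&\text{for }\xi=\partial_{y_0}\bx,\label{e:var-y}\\
 \dot W&=d\,W+\bw\wedge\partial_a\bw, & W(0)&=0 &&\text{for }\xi=\partial_a\bx.\label{e:var-a}
\end{align}
The derivative of the final point differs from $\xi(\tau)$ by a multiple of $\bw$. So in both cases the derivative of $y_1$ equals $W(\tau)/w_1(\bx(\tau))$.

\medskip\noindent\textbf{3. Contraction.} The distance $s=x+\frac\pi2$ from $T_0$ satisfies $\dot s\le|\cos x|+2b\le s+2b$. It grows from $0$ to $\pi$, so $\tau\ge\ln(\pi/2b)>|\ln\gamma|$. By~\eqref{e:var-y}, \eqref{e:w1} and~\eqref{e:key},
\[
 \ln\partial_zP=\ln\frac{w_1(\bx(0))}{w_1(\bx(\tau))}+\int_0^\tau d(t)\,dt
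 \le\eps\,(3+400-|\ln\gamma|)\le-\eps .
\]
Thus we can take $\lambda=e^{-\eps}$.

\medskip\noindent\textbf{4. Monotonicity in the parameter.} By~\eqref{e:w}, the forcing term in~\eqref{e:var-a} is $\dot x+O(\eps|\bw|)$. We therefore compare $W$ with $x-x_*$, where $x_*=\frac\pi2-\frac b2$. The difference $R=W-(x-x_*)$ satisfies $R(0)>0$ and
\[
 \dot R=d\,R+d\,(x-x_*)+O(\eps|\bw|).
\]
Where $x\le x_*$, the bound $d\le2\eps|\bw|$ gives $d\,(x-x_*)\ge-2\pi\eps|\bw|$. Where $x>x_*$, we have $|\bw|\ge b/3$ by~\eqref{e:w1}, so $d=O(\eps)$ is also $O(\eps|\bw|)$. Hence
\[
 \dot R\ge d\,R-K\eps|\bw|
\]
along the whole crossing, with $K$ depending only on $\delta$. By~\eqref{e:key}, $\int_t^\tau d\le400\eps$ for every $t$. Integrating the inequality, we get
\[
 R(\tau)\ge-K\eps\int_0^\tau e^{\int_t^\tau d}\,|\bw|\,dt\ge-200K\eps\,e^{400\eps}.
\]
So $W(\tau)=R(\tau)+\frac b2\ge\frac b2-O(\eps)$, and $\partial_ay_1\ge\frac12-O(\eps)$. Therefore $\partial_\alpha P=\frac b{2\pi}\,\partial_ay_1\ge b/20$, and we can take $\nu=b/20$. \qed

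\begin{appendices}

\section{The perturbed flow}\label{a:flow}
This appendix proves part~1 of Proposition~\ref{p:return}. All trajectories are those of $\bw$. A \emph{passage} is an arc of a trajectory that runs through one cell, from boundary to boundary. A \emph{cycle} is a closed orbit in $\R^2$, or a homoclinic loop together with its saddle. Grid lines are crossed in one direction only, so every cycle lies in one cell.

\subsection{Length of trajectories}

\begin{lemma}\label{l:length}
Every passage and every cycle has length at most $50$. Consequently $H$ varies by $O(\eps)$ along it.
\end{lemma}

\begin{proof}
Such a curve $\Gamma$ meets a transversal segment in its cell at most once. Otherwise the arc between two successive intersections, closed up by a piece of the segment, would be a Jordan curve in the cell separating the earlier part of the trajectory from the later part. (This is the basic lemma of Poincar\'e--Bendixson theory.) But the two parts are connected in the complement of that curve: through the boundary of the cell for a passage, through the saddle for a loop, and by periodicity for a closed orbit.

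On a line $X=c$, the component $\dot X$ of $\bw$ is a $2\pi$-periodic function of $Y$. By~\eqref{e:XY} it is $C^1$-close to $a+b+\sin Y$, so it has two zeros per period. Within a cell, $X$ and $Y$ range over open intervals of length $2\pi$. The part of the line in the cell thus consists of at most three transversal segments and two points. So it meets $\Gamma$ at most five times, and
\[
 \int_\Gamma|dX|=\int\#\big(\Gamma\cap\{X=c\}\big)\,dc\le10\pi .
\]
The same holds for $Y$, and the length of $\Gamma$ is at most $20\pi/\sqrt2<50$. The claim about $H$ follows from~\eqref{e:w}.
\end{proof}

\subsection{Absence of cycles}

\begin{lemma}\label{l:cycles}
The field $\bw$ has no cycles.
\end{lemma}

\begin{proof}
Suppose that a cycle $\Gamma$ bounds a domain $\Omega$. By the divergence theorem $\iint_\Omega\Div\bw=0$, so~\eqref{e:w} gives
\begin{equation}\label{e:small}
 \iint_\Omega\psi=O(\eps).
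\end{equation}
We will bound this integral from below by a positive constant. As is classical, $\Omega$ contains the source $F$ of the cell.\footnote{For a closed orbit this follows from the index theorem. For a loop, suppose that $\Omega$ contains no equilibrium, and hence no closed orbit. If the saddle has a second loop inside $\Gamma$, replace $\Gamma$ by it. By the Poincar\'e--Bendixson theorem, an orbit in $\Omega$ that is not a separatrix accumulates on $\Gamma$ in both time directions. This contradicts the monotonicity of its intersections with a transversal.} At the leftmost and rightmost points of $\Gamma$ we have $w_1=0$. So by~\eqref{e:w1} the domain $\Omega$ is at distance at least $b/2$ from the corners of the cell.

Translate the cell to $|x|,|y|<\frac\pi2$, that is, to $|X|+|Y|<\pi$. This does not change $\psi$. Up to a sign and an additive constant, $H$ becomes
\[
 G=\cos x\cos y\pm(by-ax)=\tfrac12(\cos X+\cos Y)\pm\tfrac12\big((b-a)X-(a+b)Y\big).
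\]
Let $\omega$ be the oscillation of $G$ on $\Gamma$, which is $O(\eps)$ by Lemma~\ref{l:length}. Let $Q$ be the central square $|X|,|Y|\le\frac\pi2$. We claim that
\begin{equation}\label{e:inside}
 \bq\in\Omega,\quad \bq'\in Q,\quad G(\bq')>G(\bq)+\omega\qquad\Longrightarrow\qquad\bq'\in\Omega .
\end{equation}
Indeed, $G$ is superharmonic in the cell, so $G(\bq)\ge\min_\Gamma G$, and hence $G(\bq')>\max_\Gamma G$. On $Q$ the function $G$ is concave, with its maximum at the critical point $F$. So $G\ge G(\bq')$ on the segment from $F$ to $\bq'$. This segment therefore misses $\Gamma$, which proves~\eqref{e:inside}.

\smallskip\noindent\emph{A disc in $\Omega$.} The divergence of $\bw$ vanishes at some point of $\Omega$. There $\psi=O(\eps)$, so $2h^2\le1+O(\eps)$ by~\eqref{e:psi}, and $G<0.8$. On the open disc $B$ of radius $b/2$ about the origin we have $G>0.9$ and $\psi>\frac12$. By~\eqref{e:inside}, $B\subset\Omega$.

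\smallskip\noindent\emph{Folding.} In the cell, $\psi$ is negative exactly on the four corner triangles outside $Q$. Fold each triangle over the adjacent side of $Q$, like the flap of an envelope. The resulting map $\sigma$ into $Q$ is injective, preserves area and reverses the sign of $\psi$. It takes the corners of the cell to the origin. It also increases $G$. For example, if $\bq$ has $X=\frac\pi2+s$ with $0<s<\frac\pi2$, then $\sigma\bq$ has $X=\frac\pi2-s$ and the same $Y$, so
\[
 G(\sigma\bq)-G(\bq)\ge\sin s-(a+b)s\ge\tfrac12\sin s\ge\tfrac12|\psi(\bq)| .
\]
The other three triangles give the same inequality.

Let $\Omega_-=\{\bq\in\Omega:\psi(\bq)<-2\omega\}$. By~\eqref{e:inside}, $\sigma(\Omega_-)\subset\Omega$. This image misses $B$, because $\Omega$ is at distance at least $b/2$ from the corners. The integrals of $\psi$ over $\Omega_-$ and $\sigma(\Omega_-)$ cancel, and $\psi\ge-2\omega$ on the rest of $\Omega$. Therefore
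\[
 \iint_\Omega\psi\ge\iint_B\psi-2\pi^2\omega\ge\frac{\pi\delta^2}8-O(\eps),
\]
which contradicts~\eqref{e:small}.
\end{proof}

\subsection{Phase portrait}

\begin{proof}[Proof of part~1 of Proposition~\ref{p:return}]
We begin with two observations. First, a forward trajectory that stays in a cell converges to an equilibrium. Indeed, by the Poincar\'e--Bendixson theorem its limit set is an equilibrium, a closed orbit, or a union of equilibria and orbits connecting them. The source lies in the limit set of no other point, and the cell has only one saddle. So the last two cases would give a cycle, contrary to Lemma~\ref{l:cycles}.

Second, a trajectory makes at most four passages between two neighboring lines $T_n$. Along $l\ge5$ consecutive such passages, $y$ would grow by at least $(l-2)\pi$ and $x$ by at most $\pi$. Since $h=0$ at both ends and $a\le2b$, this would give
\[
 \Delta H=b\,\Delta y-a\,\Delta x\ge(l-4)\pi b\ge l\pi b/5 .
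\]
But $\Delta H=O(l\eps)$ by Lemma~\ref{l:length}, which is impossible for small $\eps$.

\smallskip\noindent(a) A trajectory that does not converge to an equilibrium leaves every cell, by the first observation. By the second, it leaves every strip between neighboring lines $T_n$, necessarily to the right.

\smallskip\noindent(b) A crossing consists of at most four passages, so its length is at most $200$. Each passage starts with $h=0$. Along it, $h=H+ax-by$ changes by at most $\pi(a+b)+O(\eps)$.

\smallskip\noindent(c) Surround the source of the cell by a small ellipse that the flow crosses outwards. Its points lie on different trajectories. Suppose that all these trajectories leave the cell. By transversality, the exit point is then a continuous injective map from the ellipse to the arc formed by the top and right sides of the cell. No such map exists. So one of the trajectories stays in the cell. It tends to the source in the past and, by the first observation, to the saddle in the future.
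\end{proof}

\end{appendices}

\end{document}
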